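# Discrete cmc nets and the area functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the integrable theory of discrete constant mean curvature surfaces from the area functional, for every mean curvature $H$ and ambient curvature $\kappa$. A saddle-shaped polyhedral grid in the space form of curvature $H^2+\kappa$, not too coarse if that curvature is positive, is critical for area if and only if it is conjugate to a discrete cmc net of constant cross ratio. We then let area choose the combinatorics. We find the sharp asymptotics for approximating a closed cmc surface by surfaces with $n$ convex spherical faces, and prove that optimal surfaces crystallize into the small squares of an isothermic net.

**MSC 2020.** *53A70*, *53A10*, 53C42, 49Q05, 52B70, 37K25

## 1. Introduction

A surface of constant mean curvature (a "cmc surface") is a critical point of area under a volume constraint. It is also a solution of an integrable system. Each property has been turned into a definition of discrete cmc surfaces. The variational theory [17], [18] moves the vertices of a triangulated surface. The integrable theory [1], [9] works with special quadrilateral nets, and Burstall, Hertrich-Jeromin, Rossman and Santos [4] extended it to every mean curvature $H$ and ambient curvature $\kappa$. They begin by observing that the two theories disagree, even about the catenoid.

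The purpose of this paper is to show how the integrable theory arises from the variational one.

The closest earlier result is due to Lam [12]. He showed that the minimal nets of [1] in $\mathbb R^3$, restricted to half of their vertices, give associated families of critical points of area. Each family contains a conjugate surface with planar faces. This is one implication in the case $H=\kappa=0$, where a Weierstrass representation is available. For other values the smooth theory suggests where to look: by Lawson [13], a simply connected cmc surface has a conjugate minimal surface in the space form of curvature
$$K=H^2+\kappa .$$
This is the basis of the numerical method in [14], and there are Lawson correspondences within the integrable theory [4], [2]. We know of no exact link between the two theories in these cases.

Our first result is such a link, in both directions. To an edge of length $\ell$ and dihedral angle $\alpha$ in the space form of curvature $K$ we assign the number
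$$T=\frac{\tan(\sqrt K\,\ell/2)}{\sqrt K}\,\tan\frac\alpha2 .$$
Its Euclidean version occurs in [11] and [12]. Consider a simply connected grid of planar convex faces whose edges are alternately ridges and valleys. If $K>0$, assume that $\sqrt K\ell+|\alpha|<\pi$ on some edge. Then the following are equivalent (Thms. 2.4 and 3.6):

- the surface is minimal in the variational sense of [17];
- $|T|$ is the same on all interior edges;
- for any $H,\kappa$ with $H^2+\kappa=K$, the surface is conjugate to a discrete cmc net of constant cross ratio in the sense of [4].

For the free boundary problem with four planar walls, it is even enough to be critical among surfaces with planar faces (Thm. 2.5).

Our second result explains why there should be a grid at all. Let $\Sigma$ be a closed cmc surface with principal curvatures $H\pm k$, $k\ge0$. Approximate it by surfaces with $n$ convex faces, each lying on a sphere of mean curvature $H$, and allow any combinatorics. We prove (Thm. 4.2) that the least possible excess of $\mathrm{Area}-2H\,\mathrm{Vol}$ is
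$$\frac1{12\,n}\Big(\int_\Sigma k\,dA\Big)^2+o\Big(\frac1n\Big).$$
Moreover, almost all faces of an optimal surface are asymptotically squares of one size in conformal curvature line coordinates. Thus area selects the pattern from which the integrable theory starts.

Convergence of discrete minimizers was studied in [19], and their saddle property in [16]. For convex surfaces, the optimal patterns with a given number of faces are hexagonal [7], [8]. Squares are known to occur there when edges are counted instead [21], and alignment with curvature lines was found for another energy in [15]. We use Fejes Tóth's moment inequality, which by itself favours hexagons. The new point is that continuity of the surface makes vertices of degree three expensive (Lemma 4.5).

The results have limits. In the exact correspondence it is the conjugate polyhedron, not the net, that is critical for area, and nets of varying cross ratio are not covered. In the asymptotic result the faces are convex and $o(n)$ defects may remain, so we do not claim that minimizers with $n$ faces are exactly integrable.

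## 2. Stationary polyhedra

We use the light cone model, as in [4]. For $Q\in\mathbb R^{4,1}\setminus\{0\}$ with $|Q|^2=-\kappa$, the space form $M_\kappa$ is a connected component of
$$\{Y\in\mathbb R^{4,1}\mid |Y|^2=0,\ \langle Y,Q\rangle=-1\}.$$
Its tangent space $\{Y,Q\}^\perp$ at $Y$ is oriented by $\det(Y,Q,\cdot,\cdot,\cdot)$. A unit vector $Z$ describes the oriented totally umbilic surface, or *sphere*, $M_\kappa\cap Z^\perp$. It has mean curvature $H=-\langle Z,Q\rangle$ and unit normal $Z-HY$, and it is a *plane* if $H=0$. The distance $\ell$ between two points is given by
$$\operatorname{tn}_\kappa^2\frac\ell2=\frac{-\langle Y,Y'\rangle}{2+\kappa\langle Y,Y'\rangle},\qquad\text{where}\quad \operatorname{tn}_\kappa s:=\frac{\tan\sqrt\kappa s}{\sqrt\kappa},\quad \operatorname{tn}_0s:=s.\tag{2.1}$$
In this section the ambient curvature is $\kappa=K$.

Let $G$ be a regular cell decomposition of a connected oriented surface, possibly with boundary. A *corner* is a pair $(v,f)$ of a face $f$ and one of its vertices. We call $G$ *grid-like* if any two interior edges are joined by a chain of edges in which consecutive ones share an interior vertex of degree four. This includes rectangular grids and allows isolated "umbilic" faces and vertices.

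**Def. 2.1.** A *polyhedron* in $M_K$ assigns points $x_v$ to the vertices of $G$ so that each face $f$ becomes a strictly convex geodesic polygon in a plane, with oriented unit normal $n_f$. Adjacent faces must not have opposite normals. If the edge $e$ between $f$ and $f'$ has unit tangent $t$ in the direction of $\partial f$, its *dihedral angle* $\alpha\in(-\pi,\pi)$ is defined by either of
$$n_{f'}=\cos\alpha\;n_f+\sin\alpha\;n_f\times t,\qquad n_f=\cos\alpha\;n_{f'}-\sin\alpha\;n_{f'}\times t .\tag{2.2}$$
The polyhedron is called

(i) *alternating* if no dihedral angle vanishes and consecutive interior edges of a face have angles of opposite signs;

(ii) *stationary* if, after its faces are triangulated by diagonals, its area is critical under arbitrary motions of each interior vertex.

Condition (ii) is the definition of [17]. We shall see that the choice of diagonals does not matter.

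The corners of an alternating polyhedron can be given signs $\epsilon$ so that
$$\epsilon_{vf}=-\epsilon_{v'f}=\operatorname{sgn}\alpha_e\tag{2.3}$$
whenever an interior edge $e$ runs from $v$ to $v'$ in $\partial f$. These signs alternate around each interior vertex, and also around the four corners of each interior edge.

### 2.1. The first variation

For an interior edge $e$, and for a corner $(v,f)$ between edges $e$ and $e'$, put
$$T_e:=\operatorname{tn}_K\frac{\ell_e}2\,\tan\frac{\alpha_e}2,\qquad \tau_{vf}:=T_e+T_{e'} .$$

**Lemma 2.2.** *If the boundary vertices are fixed, then*
$$\delta\mathrm{Area}=-\sum_{(v,f)}\tau_{vf}\,\langle\delta x_v,n_f\rangle .\tag{2.4}$$

*Proof.* The triangles are totally geodesic. So the area of each changes by the boundary integral of the variation field $V$ against the outer conormal. The contributions of the diagonals cancel. By (2.2), the two conormals along an edge add up to
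$$-n_f\times t+n_{f'}\times t=-\tan\tfrac\alpha2\,(n_f+n_{f'}).$$
Along the edge, $V$ is a Jacobi field and $n_f$ is a parallel normal field. Hence $y=\langle V,n_f\rangle$ satisfies $y''+Ky=0$, so that $\int_0^\ell y=\operatorname{tn}_K\frac\ell2\,(y(0)+y(\ell))$. The same holds for $n_{f'}$. ◁

**Lemma 2.3.** *At an interior vertex of degree four of an alternating polyhedron, the normals $n_1,\dots,n_4$ satisfy exactly one linear relation up to scale. Its coefficients are non-zero and alternate in sign.*

*Proof.* Number the faces counterclockwise. Let $\theta\in(0,\pi)$ be the angle of the $j$-th face at the vertex, and let $\alpha,\alpha'$ be the dihedral angles of its two edges there. By (2.2),
$$D_j:=\det(n_{j-1},n_j,n_{j+1})=\sin\alpha\,\sin\alpha'\,\sin\theta<0 .$$
So the normals span the tangent space, and Cramer's rule gives the relation $D_3n_1-D_4n_2+D_1n_3-D_2n_4=0$. ◁

Suppose that area is critical at such a vertex, that is, $\sum_j\tau_jn_j=0$. By Lemma 2.3 the numbers $(-1)^j\tau_j$ are all positive, all negative or all zero. Their sum vanishes, because each $T_e$ occurs in it twice with opposite signs. Hence all $\tau_j$ vanish, and $|T|$ is the same on the four edges.

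Conversely, if $|T|$ is constant, then $\tau=0$ at every interior vertex, whatever its degree. We have proved:

**Thm. 2.4.** *An alternating polyhedron with $|T|\equiv const$ is stationary. If $G$ is grid-like, then every stationary alternating polyhedron has $|T|\equiv const$.*

### 2.2. Variations with planar faces

The variations in Def. 2.1 fold the faces. If we only admit variations that keep them planar, Lagrange multipliers appear. Under free boundary conditions a maximum principle makes them vanish.

Let $G$ be a rectangular grid with at least $2\times2$ faces, and suppose that its four sides are mapped into four given planes, the *walls*. Three planes meet at each boundary vertex: two faces and a wall, or a face and two walls. We assume that their normals are linearly independent.

**Thm. 2.5.** *If such an alternating polyhedron is critical for area among the polyhedra with the same grid and the same walls, then $|T|\equiv const$. In particular it is stationary.*

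*Proof.* Along a boundary edge, the conormal is a constant combination of $n_f$ and the normal of the wall, and $V$ is tangent to the wall. So (2.4) remains true with suitable numbers $T_e$ on the boundary edges. Choose $\epsilon$ to alternate around every face, including at the four outermost corners. Then $\epsilon\tau$ sums to zero around every face and around every interior vertex.

We regard the points $x_v$, confined to their walls, and the planes $n_f$ as variables. They are subject to the constraints $\langle x_v,n_f\rangle=0$. Suppose that
$$\delta\mathrm{Area}+\sum y_{vf}\,\delta\langle x_v,n_f\rangle=0$$
with multipliers $y$, and put $z=y-\tau$.

Varying $n_f$ gives $\sum_vy_{vf}x_v\equiv0$ modulo $Q$. The vectors $x_v\bmod Q$ are homogeneous coordinates of the vertices of a convex quadrilateral, whose diagonals cross. So on each face, $\epsilon y$ has a strict constant sign or vanishes identically.

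Varying $x_v$ and using Lemma 2.3, we find the same for $\epsilon z$ at each interior vertex. At boundary vertices we find $z=0$. Therefore
$$\sum_{v\in f}|y_{vf}|=\Big|\sum_{v\in f}\epsilon_{vf}y_{vf}\Big|=\Big|\sum_{v\in f}\epsilon_{vf}z_{vf}\Big|\le\sum_{v\in f}|z_{vf}|,\qquad \sum_{f\ni v}|z_{vf}|\le\sum_{f\ni v}|y_{vf}|$$
for all faces and all vertices. The second inequality follows like the first at interior vertices and is trivial on the boundary. Summing, we see that all these inequalities are equalities.

In particular $y=0$ at boundary vertices. If $y$ vanishes at one corner of a face, it vanishes on the whole face, and by equality so does $z$. If $z$ vanishes at one corner at a vertex, it vanishes at all of them, and by equality so does $y$. Since $G$ is connected, $y=z=0$.

With $\tau$ replaced by $0$, the same argument shows that the constraints have independent differentials. So multipliers do exist at a critical point, and $\tau=y-z=0$. ◁

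## 3. Conjugate nets

Fix $H$ and $\kappa$, and let $K=H^2+\kappa$. The *quad-graph* $G^\diamond$ has a black vertex for each vertex of $G$ and a white vertex for each face. Its edges are the corners of $G$, and its quadrilaterals $(v,f,v',f')$ are the interior edges of $G$. It is a deformation retract of the surface. If $G$ is a square grid, so is $G^\diamond$, turned by $45^\circ$.

Let $\epsilon$ be a sign on the corners that alternates around each quadrilateral, and let $a>b$ be non-zero numbers. We label an edge of $G^\diamond$ by $a_{vf}=a$ if $\epsilon_{vf}=1$, and by $a_{vf}=b$ otherwise.

### 3.1. Reduced nets

Following [4, Defs. 2.1, 5.1 and (5.1)], a *discrete cmc net* consists of points $\mathbb RF_i$ of the conformal 3-sphere and unit vectors $Z_i\perp F_i$ with $\langle Z_i,Q\rangle=-H$, the *mean curvature spheres*. Each quadrilateral $(ijkl)$ has distinct vertices with cross ratio $a_{ij}/a_{il}$, and on each edge
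$$Z_j=Z_i+\frac{a_{ij}}{\langle F_i,F_j\rangle}\{\langle Q,F_j\rangle F_i-\langle Q,F_i\rangle F_j\}.\tag{3.1}$$
With our two labels we speak of a net of *constant cross ratio*. We require the black vertices to lie in $M_\kappa$ and use the lifts $F_v\in M_\kappa$. As in [4], other vertices may lie on or beyond the boundary at infinity.

We need two formulas, [4, (2.6) and (5.3)]. Choose lifts with $\langle F_i,F_j\rangle=a_{ij}$ and $\langle F_i,F_l\rangle=a_{il}$, and put $\beta=(a_{ij}-a_{il})/\langle F_j,F_l\rangle$. Then the cross ratio condition says that
$$F_k\parallel F_i+\beta(F_j-F_l).\tag{3.2}$$
Given this, (3.1) leads along either path from $i$ to $k$ to
$$Z_k=Z_i+\beta\{\langle Q,F_j\rangle F_l-\langle Q,F_l\rangle F_j\}.\tag{3.3}$$

We now keep only the black points and the white spheres. This is a version of the usual passage from a quad-graph to one of its two sublattices, cf. [3]. For related descriptions of Euclidean cmc nets see [10].

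**Def. 3.1.** A *reduced net* consists of points $F_v\in M_\kappa$ and unit vectors $Z_f$ with $\langle Z_f,Q\rangle=-H$ such that
$$\langle F_v,Z_f\rangle=a_{vf},\qquad Z_{f'}=Z_f+\frac{a_{vf}-a_{v'f}}{\sigma}\,(F_{v'}-F_v)\tag{3.4}$$
on all edges and quadrilaterals, respectively. Here $\sigma:=-\langle F_v,F_{v'}\rangle>0$.

The second equation says that the reflection of $M_\kappa$ which exchanges the two points of a quadrilateral also exchanges its two spheres.

**Lemma 3.2.** *A discrete cmc net of constant cross ratio restricts to a reduced net. If $G$ is simply connected, every reduced net arises in this way.*

*Proof.* Taking the product of (3.1) with $F_j$ gives the first equation in (3.4). The second is (3.3) for the white diagonal, since (3.3) does not depend on the scaling of $F_j$ and $F_l$.

Conversely, consider an edge $(v,f)$ of a reduced net. Since $a_{vf}\neq0$, each null line in $Z_f^\perp$ has a unique lift $F_f$ with $\langle F_f,F_v\rangle=a_{vf}$. Equation (3.1) is then a bijection between these null lines and the unit vectors $Z_v\perp F_v$ with $\langle Z_v,Q\rangle=-H$:
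$$Z_v=Z_f-F_f-\langle Q,F_f\rangle F_v,\qquad F_f=Z_f-Z_v-\frac{|Z_f-Z_v|^2}{2a_{vf}}\,F_v .$$
It suffices to show that these bijections close up around each quadrilateral, with the correct cross ratio.

Start from any $Z_v$ and construct $F_f$ and $F_{f'}$. By (3.4), the vector $F_f-F_{f'}$ lies in $\operatorname{span}\{F_v,F_{v'}\}$ but not in $\mathbb RF_v$. If $F_f$ and $F_{f'}$ were parallel, this vector would be null and we would get $F_f\parallel F_{v'}$. This is impossible, since $F_f\perp Z_f$ while $\langle F_{v'},Z_f\rangle\ne0$.

So $\beta$ is defined and non-zero. The vector $F_v+\beta(F_f-F_{f'})$ is null, lies in the same span and is not parallel to $F_v$. It is therefore parallel to $F_{v'}$, which is (3.2). By (3.3), the two resulting values of $Z_{v'}$ agree. ◁

### 3.2. Foot polygons

Let $I$ be the largest interval around $0$ on which
$$r_t^2:=1-2tH-\kappa t^2=(1-tH)^2-Kt^2$$
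is positive, and take $r_t>0$ there. From now on we assume $a,b\in I$, which holds for all small labels. Put
$$\mu:=(1-aH)(1-bH)-Kab,\qquad D:=\mu+r_ar_b,\qquad c:=\frac{a-b}D .\tag{3.5}$$
Then $\mu^2-r_a^2r_b^2=K(a-b)^2$. This shows that $D>0$: for $K<0$ we have $r_ar_b>|\mu|$, and for $K\ge0$ the function $\mu$ has no zero on $I\times I$ and equals $1$ at the origin. It also gives
$$\mu-r_ar_b=Kc^2D,\qquad 2r_ar_b=(1-Kc^2)D .\tag{3.6}$$

Every $c>0$ with $Kc^2<1$ is obtained from some labels $a>0>b$. Indeed, $c\to0$ as $a,b\to0$. If $I$ has a finite endpoint, then $K\geq0$, and $c\to1/\sqrt K\in(0,\infty]$ as one label approaches it. If $I=\mathbb R$, take $b=-a$; then $D\le2$ and $c\ge a$.

Now let $Z$ be a sphere of mean curvature $H$ and put $Q':=Q+HZ$. Then $Q'\perp Z$ and $|Q'|^2=-K$. So the sphere is a two-dimensional space form of curvature $K$, to which (2.1) applies. Let
$$s_a:=-\frac{a^2}{1-aH+r_a},\qquad\text{so that}\quad Ks_a=r_a-(1-aH).$$
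The denominator is positive, being $D$ for $b=0$. Taking scalar products shows that
$$F=r_aX+aZ-s_aQ'\tag{3.7}$$
is a bijection between the points $X$ of the sphere and the points $F\in M_\kappa$ with $\langle F,Z\rangle=a$. The two points lie in the same component because $\langle F,X\rangle=s_a<0$. We call $X$ the *foot* of $F$.

The unit vector
$$N:=\tfrac1{r_a}\{Z-(H+a\kappa)F+aQ\}\in T_FM_\kappa$$
is the direction of the perpendicular to the sphere through $F$. Its orthogonal complement in $T_FM_\kappa$ is $\{F,Z,Q\}^\perp$, which is also the tangent plane of the sphere at $X$. The two orientations of this plane agree, since $F\wedge Q\wedge N=X\wedge Q\wedge Z$.

Thus every corner of a reduced net carries a foot $X_{vf}$ and a normal $N_{vf}$. We call the net *convex* if, for each $f$, the feet $X_{vf}$ form a positively oriented strictly convex polygon in the sphere $Z_f$.

**Lemma 3.3.** *On a quadrilateral of a reduced net, let $\ell$ be the distance from $X_{vf}$ to $X_{v'f}$ within $Z_f$. Suppose that $\ell>0$ and, if $K>0$, that $\sqrt K\ell<\pi$. Then the angle $\alpha$ between $N_{vf}$ and $N_{vf'}$ lies in $(0,\pi)$, and*
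$$\operatorname{tn}_K\frac\ell2\,\tan\frac\alpha2=c .$$

*Proof.* From (3.7) we get $-r_ar_b\langle X_{vf},X_{v'f}\rangle=\sigma-\sigma_0$, where
$$\sigma_0=-ab-s_a(1-bH)-s_b(1-aH)-Ks_as_b .$$
The formula for $Ks_a$ yields $K\sigma_0=\mu-r_ar_b$. So $\sigma_0=c^2D$ by (3.6); the case $K=0$ follows by continuity in $\kappa$.

From (3.4) we get $\langle Z_f,Z_{f'}\rangle=1-(a-b)^2/\sigma$, and hence
$$r_ar_b\cos\alpha=\mu-\frac{(a-b)^2}\sigma .$$
With $y=\sigma/D$, equations (2.1) and (3.6) now give
$$\operatorname{tn}_K^2\frac\ell2=\frac{y-c^2}{1-Ky},\qquad\tan^2\frac\alpha2=c^2\,\frac{1-Ky}{y-c^2}.$$
The first expression is finite and positive by assumption, and the claim follows. ◁

### 3.3. The correspondence

Smooth conjugate surfaces are isometric, and their shape operators differ by a quarter turn and a multiple of the identity. The discrete notion is similar.

**Def. 3.4.** A polyhedron in $M_K$ and a reduced net in $M_\kappa$ are *conjugate* if there are orientation preserving isometries $\phi_f$ from the plane of $f$ onto the sphere $Z_f$, and $\psi_v:T_{x_v}M_K\to T_{F_v}M_\kappa$, such that at each corner
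$$\phi_f(x_v)=X_{vf},\qquad\psi_v(n_f)=N_{vf},\qquad\psi_v(n_f\times w)=d\phi_f(w)\quad\text{for } w\perp n_f .\tag{3.8}$$
A discrete cmc net is conjugate to a polyhedron if its reduced net is.

In particular, the faces of the polyhedron are congruent to the foot polygons of the net.

**Lemma 3.5.** *Take a quadrilateral as in Lemma 3.3. Take also two faces in $M_K$ meeting along an edge of the same length $\ell$, with $|T|=c$ and with the sign of the dihedral angle given by (2.3). Then (3.8) can be satisfied at all four corners.*

*Proof.* By the reflection symmetry of the quadrilateral, the two feet in $Z_{f'}$ also have distance $\ell$. Let $\phi_f$ and $\phi_{f'}$ be the orientation preserving isometries that take the ends of the edge to the corresponding feet.

Consider either end $v$, and name the faces so that the edge leaves $v$ in $\partial f$. Let $t$ be its unit tangent there, and put $u=d\phi_f(t)$ and $u'=d\phi_{f'}(t)$.

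The vector $u$ points from $X_{vf}$ towards $X_{v'f}$. By (3.7), it is a positive multiple of the projection of $F_{v'}$ to $\{F_v,Z_f,Q\}^\perp$. By (3.4), the projection of $N_{vf'}$ to this plane is a multiple of $u$ with the sign of $a_{vf}-a_{v'f}$, which is the sign of the dihedral angle $\alpha$. Together with Lemma 3.3, this gives the first of
$$N_{vf'}=\cos\alpha\,N_{vf}+\sin\alpha\;u,\qquad N_{vf}=\cos\alpha\,N_{vf'}-\sin\alpha\;u' .$$
The second follows in the same way, with the labels exchanged.

Let $\psi_v$ take $n_f$ to $N_{vf}$ and $n_f\times t$ to $u$. Comparison with (2.2) shows that it takes $n_{f'}$ to $N_{vf'}$ and $n_{f'}\times t$ to $u'$. For either face, the two sides of the last equation in (3.8) are now orientation preserving isometries of planes which agree on $t$. Hence they agree. ◁

**Thm. 3.6.** *Let $G$ be simply connected, and let $H^2+\kappa=K$.*

(i) *Every convex discrete cmc net of mean curvature $H$ in $M_\kappa$, with constant cross ratio and labels in $I$, has a conjugate polyhedron in $M_K$. This polyhedron is unique up to motions. It is alternating and stationary, with $|T|\equiv c$.*

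(ii) *Let $G$ also be grid-like, and consider a stationary alternating polyhedron in $M_K$. If $K>0$, assume that $\sqrt K\ell+|\alpha|<\pi$ on some interior edge. Then the polyhedron is conjugate to a convex discrete cmc net of mean curvature $H$ in $M_\kappa$ with constant negative cross ratio. Once the labels are chosen, the reduced net is unique up to motions.*

*Proof.* We begin with (ii). By Thm. 2.4, $|T|$ is a constant $c>0$, and the assumption says that $Kc^2<1$. Choose $a>0>b$ in $I$ satisfying (3.5), and take $\epsilon$ from (2.3).

To a white vertex $f$ attach the set of all pairs $(Z_f,\phi_f)$, where $Z_f$ is a sphere of mean curvature $H$. To a black vertex $v$ attach the set of all pairs $(F_v,\psi_v)$. The orientation preserving motions of $M_\kappa$ act simply transitively on each of these sets. At each corner, (3.7) and (3.8) define an equivariant map from the first set to the second, which is therefore a bijection. This is a connection on $G^\diamond$.

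For a given interior edge, choose two points at distance $\ell$ on a sphere of mean curvature $H$. Equations (3.7) and (3.4) complete them to a quadrilateral of a reduced net. By Lemma 3.5, this model gives a fixed point of the holonomy around the corresponding quadrilateral of $G^\diamond$. The holonomy is equivariant, so it is the identity.

As $G^\diamond$ is simply connected, there is a parallel section, unique up to motions. On each quadrilateral it is congruent to the model, so it satisfies (3.4). Thus it is a reduced net conjugate to the polyhedron, and Lemma 3.2 completes it to a discrete cmc net.

For (i) we exchange the roles of the two spaces. Attach to $f$ the isometries $\phi_f^{-1}$ from $Z_f$ onto planes of $M_K$, and attach to $v$ the pairs $(x_v,\psi_v)$. Now the orientation preserving motions of $M_K$ act simply transitively, and (3.8) again defines a connection. For each quadrilateral there is an edge in $M_K$ of the required length with $T=\pm c$, so the connection is flat by Lemma 3.5. A parallel section assembles the foot polygons into an alternating polyhedron with $|T|\equiv c$. It is stationary by Thm. 2.4. ◁

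The transformation theory of [4] thereby becomes available for critical points of area. For instance, a Bäcklund transformation preserves $H$, $\kappa$ and the labels [4, Lemma 4.2 and Sect. 5]. Where the transformed net is convex, it gives a new stationary polyhedron with the same $c$.

As an example, take the variational catenoid of Polthier and Rossman [18]. It is alternating and consists of planar trapezoids. Choosing $H=\kappa=0$ and $b=-a$, we see that its universal cover is conjugate to a minimal net of cross ratio $-1$. So this catenoid does belong to the integrable theory, as the conjugate of a discrete helicoid.

Closed examples are Coxeter's regular skew polyhedra $\{4,4|m\}$, $\{4,6|3\}$ and $\{4,8|3\}$, projected radially to $S^3$, see [5]. Their edges have equal lengths and alternating dihedral angles of equal size, so they are stationary.

## 4. Polyhedra of least area

We now leave the combinatorics free. Let $\Sigma$ be a closed connected oriented surface, immersed with constant mean curvature $H$ in a complete oriented 3-manifold of constant curvature $\kappa$. Write $g$ for its metric and $H\pm k$ for its principal curvatures, where $k\ge0$. We assume that
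$$W:=\int_\Sigma k\,dA>0 .$$
The Hopf differential is holomorphic. So the zeros of $k$ are isolated, and away from them the metric $kg$ is flat, with the curvature lines as Cartesian coordinate lines.

We work in a tubular neighbourhood $\mathcal U$ of $\Sigma$, with the metric pulled back by the normal exponential map. Let $\pi:\mathcal U\to\Sigma$ be the projection and $d$ the signed distance, where $H$ refers to the normal $\nabla d$. We extend $k$ to $\mathcal U$ by $\pi$.

**Def. 4.1.** An *$H$-polygon* with $m\geq3$ edges is a closed disc which is a component of $S\cap\Pi$. Here $S$ is a sphere of mean curvature $H$ in $M_\kappa$, and $\Pi$ is an intersection of $m$ half-spaces. Each bounding plane carries one edge and meets $S$ at an angle of at least $\pi/4$, and all interior angles lie in $(0,\pi)$.

An *$H$-polyhedron* is a map $P:\Sigma\to\mathcal U$ with $\pi\circ P$ homotopic to the identity, together with a regular cell decomposition of $\Sigma$ whose vertices have degree at least three. Each face develops homeomorphically onto an $H$-polygon of diameter at most $1$ in its sphere, preserving edges and orientation.

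For $H=0$ these are polyhedral surfaces with convex faces, including triangulated surfaces. The *excess* of $P$ is
$$E(P):=\mathrm{Area}(P)-\mathrm{Area}(\Sigma)-2H\,\mathrm{Vol}(P),$$
where $\mathrm{Vol}(P)$ is the algebraic volume between $\Sigma$ and $P$, counted positively on the side $d<0$.

**Thm. 4.2.** *Let $P_n$ be $H$-polyhedra with at most $n$ faces and with $\max_{P_n}|d|=o(n^{-1/2})$. Put $h=\sqrt{W/n}$.*

(i) *We have $\liminf n\,E(P_n)\ge W^2/12$.*

(ii) *There is such a sequence with $n\,E(P_n)\to W^2/12$.*

(iii) *Suppose that $n\,E(P_n)\to W^2/12$, and let $\delta>0$. Then $n-o(n)$ faces of $P_n$ are quadrilaterals whose vertices project to within $\delta h$ of those of a square of side $h$ bounded by curvature lines. Lengths are measured in the metric $kg$.*

Some closeness assumption is needed, since $\Sigma$ may be unstable. It can be dropped in an *almost Fuchsian* manifold. Here $\kappa=-1$, $H=0$ and $k<1$, and $\mathcal U=\Sigma\times\mathbb R$ is the whole manifold, see [20].

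**Thm. 4.3.** *In an almost Fuchsian manifold, the infimum of the areas of all $0$-polyhedra with at most $n$ faces is*
$$\mathrm{Area}(\Sigma)+\frac{W^2}{12\,n}+o\Big(\frac1n\Big).$$
*Every sequence with these asymptotics satisfies the conclusion of Thm. 4.2 (iii).*

The rest of the paper proves both theorems.

### 4.1. Two facts in the plane

For a compact convex set $C\subset\mathbb C$ with interior and a marked point $z\in\mathbb C$, put
$$e_0(C,z):=\int_C\Big(|\zeta-z|^2-\frac13\Big)\,dA+\frac16 .$$
The first fact is Fejes Tóth's moment inequality [7].

**Lemma 4.4.** *If $C$ is a polygon with at most $m$ sides, then*
$$e_0\ge\frac{6-g_m}{36},\qquad g_m:=\frac{3m\sin(2\pi/m)}{2+\cos(2\pi/m)}<2\pi .$$
*For $m=4$ the bound is $0$, and it is attained only by unit squares centred at $z$.*

*Proof.* Moving $z$ to the centroid decreases $e_0$. Now cut $C$ into triangles with apex $z$. A triangle of area $A$, whose sides $r,s$ at $z$ enclose the angle $\theta$, has moment
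$$\frac A6(r^2+s^2+rs\cos\theta)\ge\frac{A^2}{\gamma(\theta)},\qquad \gamma(\theta):=\frac{3\sin\theta}{2+\cos\theta},$$
with equality only for $r=s$. The function $\gamma$ is strictly concave on $[0,\pi]$, with $\gamma(0)=0$ and $\gamma'(0)=1$. By the inequalities of Cauchy–Schwarz and Jensen, the moment of $C$ is at least $|C|^2/g_m$, with equality only for the regular $m$-gon. It remains to minimize over the area $|C|$. ◁

By approximation, $e_0\geq(6-2\pi)/36$ for every $C$. Since $g_3=3\sqrt3<5.82$, $g_5=6.178\ldots<6.18$ and $2\pi<6.36$, there is a constant $c_0>0$ such that
$$\frac{6-g_m}{36}+\frac{m-4}{200}\ge c_0\,m\qquad\text{for all } m\ne4.\tag{4.1}$$

The second fact excludes efficient vertices of degree three. Its condition (4.2) will express continuity of the surface.

**Lemma 4.5.** *Let three rays from $0$, with unit directions $t_1,t_2,t_3$ in counterclockwise order, divide $\mathbb C$ into sectors of angle at most $\pi$. Suppose that $C_j$ contains $0$ and lies in the sector between $t_j$ and $t_{j+1}$, and that*
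$$\operatorname{Re}\big((z_j-z_{j-1})\,t_j\big)=0\qquad(j\in\mathbb Z/3).\tag{4.2}$$
*Then $e_0(C_j,z_j)>0.021$ for some $j$.*

*Proof.* Suppose not, and magnify the plane by $\sqrt3$. For each of the three sets $C$, let $\Delta$ be the unit disc around its marked point $z$. Then
$$L:=\int_{C\triangle\Delta}\big|1-|\zeta-z|^2\big|\,dA=9e_0+\frac\pi2-\frac32<0.26 .$$
If $C$ misses a half-plane at distance $s\le1$ from $z$, that half-plane contributes
$$\Lambda(s)=\frac43\int_s^1(1-x^2)^{3/2}dx$$
to $L$. Extended by zero, $\Lambda$ is non-increasing and convex on $[0,\infty)$. From $\Lambda(\cos t)=\frac t2-\frac{\sin2t}3+\frac{\sin4t}{24}$ we get
$$\Lambda(0.43)=0.263\ldots,\qquad\Lambda(0.57)=0.142\ldots,\qquad\Lambda(0.86)=0.010\ldots$$
In particular, *$C$ contains the disc of radius $0.43$ around $z$.*

Next, *all points of $C$ have distance less than $R=2.16$ from $z$.* Otherwise $C$ contains an isosceles triangle of height $R$ over a diameter of that disc, and
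$$L\ge\frac{0.86}R\int_1^R(R-x)(x^2-1)\,dx=0.267\ldots$$

Now write $t_j=e^{i\theta_j}$. By (4.2), $z_j-z_{j-1}=i\lambda_j\bar t_j$ with real $\lambda_j$. The components of this vector along $it_j$ and $t_j$ are $\lambda_j\cos2\theta_j$ and $\lambda_j\sin2\theta_j$. The first is the sum of the distances of $z_j$ and $z_{j-1}$ from the line $\mathbb Rt_j$, so it is positive.

We have $\sum\lambda_jt_j=0$, and no sector has angle greater than $\pi$. So the $\lambda_j$ have a common sign, and then so do the $\cos2\theta_j$. Quarter turns and complex conjugation preserve (4.2). We may therefore assume that every ray makes an angle less than $\pi/4$ with the real axis.

Two of the rays then lie on the same side of the imaginary axis and bound a sector of angle $\omega<\pi/2$. Using the symmetries again and renumbering, we may assume that
$$\omega=\theta_2-\theta_1,\qquad \omega/2\le\theta_2<\pi/4 .$$
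Let $p,q\ge0.43$ be the distances of $z_1$ from $\mathbb Rt_1$ and $\mathbb Rt_2$. The component of $z_1$ along $t_2$ is $(p+q\cos\omega)/\sin\omega$. That of $z_2-z_1$ is at least $(q+0.43)\tan2\theta_2$. Hence
$$|z_2|\ge\frac p{\sin\omega}+q\cot\omega+(q+0.43)\tan\omega .\tag{4.3}$$

If $\omega\ge\pi/3$, this is at least
$$0.43\,(1+\cot\omega+2\tan\omega)\ge0.43\,(1+7/\sqrt3)>2.16 .$$

If $\omega<\pi/3$, then $|z_1|>0.86$. The two half-planes missed by $C_1$ overlap in the opposite sector, which lies in a half-plane at distance $|z_1|$ from $z_1$. Thus
$$\Lambda(p)+\Lambda(q)\le L+\Lambda(0.86)<2\Lambda(0.57),$$
and convexity gives $p+q>1.14$. In (4.3) the coefficient of $q$ exceeds that of $p$. Using also $\sqrt2/\sin\omega\ge1+\cot\omega$, we obtain
$$|z_2|\ge\frac{0.71}{\sin\omega}+0.43\cot\omega+0.86\tan\omega\ge0.5+0.93\cot\omega+0.86\tan\omega>2.28 .$$

In both cases $|z_2|>R$, which contradicts $0\in C_2$. ◁

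The two radii in this proof also show that the marked sets with $e_0\le0.021$ form a compact family, up to translation.

### 4.2. The lower bound

We may assume that $E(P_n)\le const\cdot h^2$. Let $\varphi$ be the angle between $\nabla d$ and the normal of $P=P_n$. Let $J=1-2Hd+O(d^2)$ be the area element of the level surfaces of $d$, relative to that of $\Sigma$. On $P$ we have $\pi^*dA=J^{-1}\cos\varphi\,dA$, and $\pi\circ P$ has degree one. Therefore
$$E(P)=\int_P\Big(1-\frac{1-2H\int_0^dJ}{J}\,\cos\varphi\Big)\,dA .\tag{4.4}$$
The fraction is $1+O(d^2)$.

Fix a small $\eta>0$ and put
$$\rho:=1-\max(\cos\varphi,0),\qquad U:=\{k\ge\eta,\ |d|\le h^{1/2}\},\qquad W_\eta:=\int_{\Sigma\cap\{k\ge\eta\}}k\,dA .$$
In the situations of both theorems we claim that
$$\int_P\rho\,dA\le E(P)+o(h^2),\qquad\int_{P\cap U}k\,dA\ge W_\eta-o(1).\tag{4.5}$$

For Thm. 4.2, the area of $P$ is bounded because $|\mathrm{Vol}(P)|\le o(1)\,\mathrm{Area}(P)$. The first inequality then follows from (4.4) and $d=o(h)$.

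For Thm. 4.3, we have $J=1+(1-k^2)\sinh^2d$, so the integrand in (4.4) is at least $\max(\rho,1-1/J)$. This gives the first inequality. It also shows that the part of $P$ with $|d|>h^{1/2}$ has area $O(h)$.

In both cases, the second inequality now follows from $W_\eta=\int_{P\cap\{k\ge\eta\}}kJ^{-1}\cos\varphi\,dA$.

For a face $C$ define
$$e(C):=\frac2{h^4}\int_C\rho\,dA-\frac1{3h^2}\int_{C\cap U}k\,dA+\frac16 .$$
Call $C$ *good* if $e(C)\le0.021$, and *bad* otherwise. If $P$ has $n'\le n$ faces, then (4.5) gives
$$\frac1n\sum_Ce(C)\le\frac{2n\,E(P)}{W^2}-\frac{W_\eta}{3W}+\frac{n'}{6n}+o(1).\tag{4.6}$$

**Lemma 4.6.** *Let $C_n$ be good faces of $P_n$, with $n\to\infty$. Then $C_n$ meets $U$ and has diameter $O(h)$. Magnify it by $\sqrt k/h$, using the principal directions as axes. Along a subsequence:*

(i) *$C_n$ converges to a compact convex set $C\subset\mathbb C$ with interior. Limits of the planes of its edges cut out supporting lines of $C$. If all $C_n$ have $m$ edges, then $C$ has at most $m$ sides.*

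(ii) *The differential of $d/h^2$ on $C_n$ converges uniformly to that of $-\frac12\operatorname{Re}(\zeta-z)^2$, for some $z\in\mathbb C$.*

(iii) *$e_0(C,z)\le\liminf e(C_n)$.*

*Proof.* Constants may depend on $\Sigma$ and $\eta$. We have
$$h^4\big(e(C_n)-\tfrac16\big)=\int_{C_n}\big(2\rho-\tfrac13h^2k\,1_U\big)\,dA .$$
The integrand is at least $-const\cdot h^2$. It is negative only on a set $B\subset C_n\cap U$, on which $\varphi=O(h)$. Since the face is good, $B$ has area at least $const\cdot h^2$.

Let $S$ be the sphere of $C_n$, and let $p\in B$. Both $S$ and $\Sigma$ have mean curvature $H$. So the Hessian of $d|_S$ at $p$ is $-\operatorname{diag}(k,-k)+o(1)$, where $k\ge\eta$. The third derivatives are uniformly bounded. On a disc in $S$ of fixed small radius around $p$ we therefore have
$$\sin\varphi=|\nabla(d|_S)|\ge\tfrac\eta2\operatorname{dist}(\cdot,p)-O(h).$$
Thus $B$ meets this disc only within $O(h)$ of $p$.

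The face has diameter at most $1$, and $\mathcal U$ has boundedly many sheets over a small ball. So boundedly many such discs cover $B$. It follows that $B$ has area $O(h^2)$, and that a fixed fraction of this area lies within $O(h)$ of one point $p_n\in B$. It also follows that the positive part of the integrand has integral $O(h^4)$.

Magnify around $p_n$ by $\sqrt{k(p_n)}/h$. Along a subsequence, the spheres converge to a plane $\mathbb C$, and the sets $\Pi$ of Def. 4.1 converge to a closed convex set. Let $C$ be the intersection of these two limits. It has positive area by the choice of $p_n$. The formula for the Hessian gives the convergence in (ii) on bounded sets.

The bounding planes meet $S$ at angles of at least $\pi/4$, so they cannot accumulate at an interior point of $C$. Hence each compact subset of the interior of $C$ is eventually covered by $S\cap\Pi$. It is then covered by the component $C_n$, since the area of $C_n$ near $p_n$ is bounded below.

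By Fatou's lemma, $(|\zeta-z|^2-\frac13)_+$ is integrable over $C$. So $C$ is bounded. Since $C_n$ is connected, it has diameter $O(h)$ and converges to $C$. This proves (i) and (ii). Part (iii) follows from $2\rho=(1+o(1))\sin^2\varphi$ and $1_U\le1$. ◁

*For large $n$, every vertex of degree three belongs to a bad face.* Otherwise we magnify three good faces around such vertices simultaneously. They are positively oriented, since $\varphi\to0$ on them. Their limiting angles lie in $(0,\pi]$, and their sum is a multiple of $2\pi$, hence equal to $2\pi$. The derivative of $d$ along an edge is the same for both adjacent faces. By Lemma 4.6 (ii), this becomes (4.2) in the limit, and Lemma 4.5 gives a contradiction.

Let $m(C)$ be the number of edges of a face, and let $b(v)$ be the number of bad faces at a vertex. Euler's formula gives the identity
$$\sum_Ce(C)=\sum_{\rm good}\Big(e+\frac{m-4}{200}\Big)+\sum_{\rm bad}\Big(e-\frac1{50}\Big)+\sum_v\frac{\deg v+b(v)-4}{200}+\frac{\chi(\Sigma)}{50}.\tag{4.7}$$
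By Lemmas 4.4 and 4.6 and by (4.1), the terms of the first sum are at least $-o(1)$, uniformly. Those of the second sum exceed $0.001$. Those of the third are non-negative, as we have just seen. Hence $\sum e(C)\ge-o(n)$, and (4.6) yields
$$\liminf\frac{2n\,E(P_n)}{W^2}\ge\frac{W_\eta}{3W}-\frac16 .$$
Letting $\eta\to0$ proves Thm. 4.2 (i) and the lower bound in Thm. 4.3.

### 4.3. Crystallization

Suppose now that $n\,E(P_n)\to W^2/12$. By (4.6) and (4.7), the number $n-n'$ and each of the three sums in (4.7) are at most
$$const\cdot(W-W_\eta+o(1))\,n,\tag{4.8}$$
with a constant independent of $\eta$.

Call a good face a *$\delta$-square* if it is a quadrilateral which, after magnification, has two properties. Its vertices are within $\delta$ of those of a unit square, with centre $z$ say. The differential of $d/h^2$ is within $\delta$ of that of $-\frac12\operatorname{Re}(\zeta-z)^2$.

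We combine Lemma 4.6 with (4.1), the equality case of Lemma 4.4 and the compactness noted after Lemma 4.5. This gives $\delta'>0$, depending only on $\delta$, such that for large $n$ every other good face contributes at least $\delta'm$ to (4.7). So the number of bad faces, and the total number of edges of these other good faces, obey a bound of the form (4.8).

If all neighbours of a $\delta$-square are bad, then $b(v)\ge2$ at its vertices. Hence $\deg v\le3(\deg v+b(v)-4)$ there, so the number of such $\delta$-squares also obeys a bound of the form (4.8).

Every remaining face is a $\delta$-square which shares an edge, of direction $t$, with another $\delta$-square. Their centres differ by $\pm it+O(\delta)$. Comparing the derivatives of $d$ along the edge gives $\operatorname{Re}(it^2)=O(\delta)$. Thus $t$ is within $O(\delta)$ of a principal direction.

Since $\eta$ and $\delta$ are arbitrary, this proves Thm. 4.2 (iii) and the last claim of Thm. 4.3.

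### 4.4. Optimal sequences

Fix $\varepsilon>0$ and an integer $N\ge1/\varepsilon$. In this subsection $c$ denotes constants independent of $\varepsilon$ and $N$, and $h$ is a free small parameter.

Choose a smooth positive function $\tilde k\ge k$ that equals $k$ outside a small neighbourhood of the umbilics. In the interior of the region $\{\tilde k=k\}$, choose finitely many disjoint closed squares bounded by curvature lines. These choices can be made so that the rest of $\Sigma$ has area less than $\varepsilon$ in the metric $\tilde kg$.

Put a square lattice of mesh $h$ into each square. Extend the lattice points to a maximal $h$-separated subset of $(\Sigma,\tilde kg)$. A sufficiently dense finite subset of a closed Riemannian surface is the vertex set of a geodesic Delaunay triangulation, that is, one whose triangles are inscribed in empty circles [6]. Here the sides are at least $h$ and the circumradii are at most $h$. So all angles exceed $\pi/7$ for small $h$.

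Away from the boundaries of the squares, each lattice cell is a union of two triangles. Group these cells into $N\times N$ blocks, separated by single rows and columns. Keep the cells of the blocks as quadrilaterals, and keep all other triangles. There are at most $Wh^{-2}$ quadrilaterals and at most $c\,\varepsilon h^{-2}$ triangles.

Suppose that the vertices of one of the Delaunay triangles are placed at heights $o(h^2)$ above $\Sigma$. They lie on a unique sphere of mean curvature $H$ whose normal is close to $\nabla d$. Magnify by $\sqrt{\tilde k}/h$. By the formula for the Hessian used in Lemma 4.6, the function $d/h^2$ on this sphere is within $o(1)$, in $C^1$ on bounded sets, of the unique function
$$\text{affine function}-\frac k{2\tilde k}\operatorname{Re}\zeta^2$$
that vanishes at the three vertices.

For three corners of a lattice cell with centre $z$, this function is $-\frac12\operatorname{Re}(\zeta-z)^2$. It vanishes at the fourth corner as well. So the sphere passes above the fourth corner at height $o(h^2)$.

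Starting with all vertices on $\Sigma$, go through each block row by row. In each cell, move the last vertex along its normal onto the sphere through the other three. This takes $N^2$ steps per block, so all heights remain $o(h^2)$.

Every face now has a sphere. Join adjacent vertices by the short arc in which the two adjacent spheres meet, or by a geodesic arc of the sphere if the two coincide. In the first case the arc lies in the plane of the reflection that exchanges the spheres, and this plane meets them at the angle $\pi/2-O(h)$. In the second case it lies in an orthogonal plane. After magnification the faces are close to non-degenerate triangles and unit squares. So for small $h$ we obtain an $H$-polyhedron with $|d|\le ch^2$.

By (4.4), its excess is $\int(1-\cos\varphi)\,dA+O(h^4)$. A triangle contributes at most $ch^4$ to this integral, and a quadrilateral contributes
$$\frac{h^4}2\int_{[-\frac12,\frac12]^2}|\zeta|^2\,dA+o(h^4)=\frac{h^4}{12}+o(h^4).$$
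Hence, for small $h$, there are at most $(W+c\varepsilon)h^{-2}$ faces and the excess is at most $(W+c\varepsilon)h^2/12$. Take $h^2=(W+c\varepsilon)/n$, and let $\varepsilon\to0$ sufficiently slowly as $n\to\infty$. This proves Thm. 4.2 (ii) and completes the proof of Thm. 4.3. ◁

We close with an example in which both main results can be seen. The Clifford torus in $S^3$ has $k=1$ and $W=2\pi^2$. The points $\frac1{\sqrt2}(e^{2\pi ij/m},e^{2\pi il/m})$ are the vertices of the stationary polyhedron $\{4,4|m\}$, which has $n=m^2$ faces. By Thm. 3.6, its universal cover is conjugate to a discrete cmc net with $H=1$ in $\mathbb R^3$. Its faces are regular spherical quadrilaterals with $\cos\ell=\cos^2\frac\pi m$, so its area is
$$4m^2\arcsin\frac{\sin^2\frac\pi m}{1+\cos^2\frac\pi m}=2\pi^2+\frac{\pi^4}{3m^2}+O(m^{-4}).$$
The second term is exactly $W^2/(12n)$, so these integrable polyhedra attain the bound of Thm. 4.2.
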